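\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Automorphism groups of rank two on minimal threefolds]
{Automorphism groups of rank two on minimal threefolds: a short proof of Zhang's theorem}
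\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De-Qi Zhang's theorem that a minimal projective threefold with a
solvable automorphism group of dynamical rank two is a crepant model of a quotient of an
abelian variety. The dynamical part of the proof, including the bound on the rank, is reduced to
linear algebra and the Hodge index theorem.
\end{abstract}

\subjclass[2020]{14J50, 32H50, 14J32}
\keywords{automorphism group, entropy, Hodge index theorem, torus quotient}

\maketitle

\section{Introduction}

All varieties are complex and projective. A normal variety $X$ is {\it minimal} when it is
$\Q$-factorial and terminal and $K_X$ is nef. We put $q(X) := h^1(X, \SO_X)$, and call a
birational morphism $\gamma : X \to X'$ {\it crepant} when $K_X = \gamma^*K_{X'}$.
A group $G \le \Aut(X)$ induces a group $G^* \le \GL(\NS_{\C}(X))$, which is
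{\it $Z$-connected} when its Zariski closure is connected. An automorphism has
{\it null entropy} when its spectral radius on $\NS_{\C}(X)$ is $1$, and {\it positive entropy}
otherwise; this agrees with the topological notion (cf.~\cite[\S 1]{Z16}).
If $G \le \Aut(X')$, a Galois cover $A \to X'$ is {\it $G$-equivariant} when every element of $G$
lifts to $A$. The lifts then form a group $\widetilde G$ with $\widetilde G/\Gal(A/X') = G$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{Z10}.

\begin{theorem}[{Zhang \cite[Theorem 1.1]{Z10}}]\label{ThA}
Let $X$ be a minimal threefold and let $G \le \Aut(X)$. Assume that $G^*$ is solvable and
$Z$-connected.
\begin{itemize}
\item[(1)]
The elements of null entropy form a normal subgroup $N(G)$ of $G$, and
$G/N(G) \cong \Z^{\oplus r}$ with $r \le 2$.
\item[(2)]
If $r = 2$, there exist a crepant birational morphism $\gamma : X \to X'$ and a finite Galois
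cover $\tau : A \to X'$, both $G$-equivariant, where $A$ is an abelian threefold and $\tau$ is
\'etale in codimension one. If $\deg \tau \ge 2$, then $q(X) = 0$.
\item[(3)]
If $r = 2$ and the identity component $\Aut_0(X)$ is trivial, then $N(G)$ is finite.
\end{itemize}
\end{theorem}

In \cite{Z10}, part (1) comes from the theory of quasi-nef sequences in \cite{Z09}.
Part (2) uses rank bounds for equivariant fibrations, abundance and the index-one cover.
It ends with the theorem of Shepherd-Barron and Wilson \cite{SW} if $c_2 = 0$, and with the
classification of Oguiso and Sakurai \cite{OS} if $c_2 \ne 0$. Part (3) is deduced from (2).
Later work reaches all dimensions: Zhang \cite{Z16} treats commutative groups, and
Dinh, Hu and Zhang \cite{DHZ} reduce solvable groups to commutative ones and prove (3).
That route needs both the quasi-nef sequences and the common nef eigenvectors of
Dinh and Sibony \cite{DS}.

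The proof below needs neither. We decompose $\NS_{\R}(X)$ by the moduli of the eigenvalues of
one general element of $G$, and choose a basis of weights with {\it largest determinant}.
This one choice gives the bound $r \le 2$ and, when $r = 2$, leads to $K_X \equiv 0$ and to a big
sum of nef eigenvectors. It follows that every non-zero $G$-stable semigroup of integral nef
classes contains a big class, which gives both (3) and the assertion on $q(X)$.
We use no fibration, index-one cover or classification, and we do not invoke abundance.
Two general theorems are quoted for (2): base point freeness, and the characterization of torus
quotients by Chern classes (see \ref{quoted}). Neither involves a group action, and both are
also used in \cite{Z10}.

Several ideas are borrowed. Restricting weights by the Hodge index theorem is due to Cantat and
Zeghib \cite{CZ}; see also Truong \cite{Tr}. The closest predecessor of Claim \ref{c1} is the
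work of Lo Bianco \cite[\S 4]{LB}, who shows in this way that the weights attached to a single
automorphism of a threefold span at most a plane. Maximizing a determinant is Auerbach's classical
device. The statements (H1) and (H2) in \ref{conv} are forms of \cite[Corollaries 3.2 and 3.5]{DS}.
Proving (3) through a nef and big class fixed by the unipotent elements is the plan of \cite{DHZ}.
Contracting along a sum of nef eigenvectors is the method of \cite[Theorem 1.5]{Z10} and \cite{Z16}.

\begin{remark}\label{rThA}
\begin{itemize}
\item[(1)]
We use only that $G^*$ is triangularizable. So the proof covers every commutative $G^*$, and with
it \cite[Corollary 1.2]{Z10}. Minimality is needed only in part (2).
\item[(2)]
The proof in \cite{Z10} speaks of a lifted group isomorphic to $G$. We show that a subgroup of
finite index in $G$ lifts isomorphically. For $G$ itself this can fail, by Example \ref{ex}.
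Equivariance of $\tau$ must therefore be read as above, as it is in \cite[Theorem 2.4]{Z16}.
\end{itemize}
\end{remark}

Our weight argument is special to dimension three. For completeness we also derive the
higher-dimensional companion \cite[Theorem 1.5]{Z10}. Here we follow Zhang and start from
\cite{DS}; what we add is that his \'etale cover by an abelian variety can be taken of degree one.
Theorem \ref{ThA} does not depend on this result.

\begin{theorem}\label{ThB}
Let $X$ be a smooth minimal variety of dimension $n \ge 3$ and let $G \le \Aut(X)$. Assume that
$G^* \cong \Z^{\oplus r}$ with $r \ge n-1$, and that its non-trivial elements have positive entropy.
Assume also one of the following.
\begin{itemize}
\item[(1)]
Isomorphisms are the only $G$-equivariant birational morphisms from $X$ onto varieties with at worst
isolated canonical singularities.
\item[(2)]
No uniruled subvariety of $X$ of dimension between $1$ and $n-1$ is stable under a subgroup of finite
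index in $G$.
\end{itemize}
Then $r = n-1$ and $X$ is an abelian variety.
\end{theorem}

The following variant of \cite[Example 1.7]{Z10} explains Remark \ref{rThA} (2).

\begin{example}\label{ex}
Let $C := \C/\Z[i]$. Then $X := C^3/\{\pm 1\}$ is a minimal threefold. Take a subgroup
$\Gamma \cong \Z^{\oplus 2}$ of $\SL_3(\Z)$ whose non-trivial elements have positive entropy
\cite[Example 4.5]{DS}. After passing to a subgroup of finite index, $\Gamma^*$ is $Z$-connected.
Multiplication by $i$ induces an involution $\iota$ of $X$ which is trivial on $\NS_{\C}(X)$, so
Theorem \ref{ThA} applies to $G := \Gamma \times \langle \iota \rangle$ with $r = 2$.
Nef and big divisors on $X$ are ample, hence $X' = X$. Any possible $\tau$ corresponds to a
commutative subgroup of finite index in $\pi_1(X_{\reg}) = \Z[i]^3 \rtimes \{\pm 1\}$, that is, to a
sublattice of $\Z[i]^3$. A lift of $\iota$ thus has linear part $\pm i$ and is never an involution.
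\end{example}

\section{Proof of Theorems}

\begin{setup}\label{conv}
{\bf Conventions.}
We follow the terminology of \cite{KM}. Put $V := \NS_{\R}(X)$. A class is {\it integral} if it is the
class of a Cartier divisor. Fix an ample integral class $M$. Unless stated otherwise $\dim X = 3$,
and for $x, y \in V$ we regard $xy$ as the linear form $z \mapsto xyz$ on $V$.

By the Hodge index theorem, the form $(x, y) \mapsto Mxy$ is non-degenerate with exactly one positive
eigenvalue (for singular $X$, see e.g.\ the proof of \cite[Lemma 3.2]{Z16}). By continuity,
$(x,y) \mapsto Dxy$ has at most one positive eigenvalue when $D$ is nef. So a subspace on which such a
form is positive semi-definite has dimension at most one modulo the kernel of the form. In particular:
\begin{itemize}
\item[(H1)]
If $xy = 0$, $Mx^2 \ge 0$ and $My^2 \ge 0$, then $x$ and $y$ are linearly dependent.
\item[(H2)]
If $D, D'$ are nef and $(D + D')^3 = 0$, then $D^2$ and $DD'$ are linearly dependent.
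\end{itemize}
If $B$ is big, Kodaira's lemma gives $\varepsilon > 0$ with $BPQ \ge \varepsilon MPQ$ for all nef $P, Q$.
Moreover $MPQ = 0$ implies $PQ = 0$, since $PQ$ is non-negative on the open ample cone. Hence:
\begin{itemize}
\item[(H3)]
Let $B$ be nef and big, and $D$ nef. If $BD^2 = 0$ then $D^2 = 0$. If $B^2D = 0$ then $MD = 0$, and so $D = 0$.
\end{itemize}
\end{setup}

\begin{setup}\label{weights}
{\bf Proof of Theorem \ref{ThA} (1)}
\end{setup}

By the Lie--Kolchin theorem, $G$ preserves a full flag in $V \otimes \C$. Let
$\chi_1, \dots, \chi_{\rho} : G \to \C^*$ be the diagonal characters, and consider the homomorphism
$$\ell : G \longrightarrow \R^{\rho}, \qquad h \mapsto (\log|\chi_1(h)|, \dots, \log|\chi_{\rho}(h)|).$$
Each $h^*$ preserves the lattice of integral classes, so $\det h^* = \pm 1$ and $\Ker \ell = N(G)$.
A bound on $\ell(h)$ bounds the integer coefficients of the characteristic polynomial of $h^*$, and so
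leaves only finitely many possibilities for $(\chi_j(h))_j$. Therefore $\ell(G) \cong G/N(G)$ is a lattice
in its real span $E$. Put $r := \dim E$. It remains to show that $r \le 2$.

The restrictions to $E$ of the $\rho$ coordinates are the {\it weights}. They form a finite set $S$
which spans $E^*$. We write $\lambda(h)$ for $\lambda(\ell(h))$. A lattice is not contained in finitely
many hyperplanes, so we can fix $g \in G$ at which no non-zero form of the shape $\lambda - \mu$ or
$\lambda + \mu + \nu$ vanishes ($\lambda, \mu, \nu \in S$). For $\lambda \in S$, let
$V_{\lambda} \subseteq V$ be the largest $g$-stable subspace on which all complex eigenvalues of $g^*$ have
modulus $\exp \lambda(g)$. For $\lambda \in E^* \setminus S$ put $V_{\lambda} = 0$. Then $\dim V_{\lambda}$ is
the number of $\chi_j$ with weight $\lambda$, and
\begin{equation}\label{grading}
V = \bigoplus_{\lambda \in S} V_{\lambda}, \qquad
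V_{\lambda}V_{\mu}V_{\nu} = 0 \quad \text{unless} \quad \lambda + \mu + \nu = 0 .
\end{equation}
Indeed, the intersection product is a $g$-invariant linear form on
$V_{\lambda} \otimes V_{\mu} \otimes V_{\nu}$, where all eigenvalues of $g^*$ have modulus
$\exp (\lambda + \mu + \nu)(g)$.

\begin{claim}\label{c1}
Suppose that $r \ge 2$. Then:
\begin{itemize}
\item[(1)]
$r = 2$.
\item[(2)]
The convex hull of $S$ has vertices $\lambda_1, \lambda_2, \lambda_3$ such that each
$V_{\lambda_i}$ is a line $\R e_i$ and $e_1e_2e_3 \ne 0$.
\item[(3)]
The only $G$-invariant nef class is $0$.
\end{itemize}
\end{claim}

\begin{proof}
Among the bases of $E^*$ contained in $S$, choose $\lambda_1, \dots, \lambda_r$ with determinant of largest
absolute value. Write $\mu = \sum a_i(\mu)\lambda_i$. By Cramer's rule,
$$|a_i(\mu)| \le 1 \quad \text{for all } \mu \in S \text{ and all } i.$$
Let $V_i^+$ (resp.\ $V_i^-$) be the sum of the $V_{\mu}$ with $a_i(\mu) = 1$ (resp.\ $-1$).
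No weight has $a_i = \pm 2$, so $V_i^+V_i^+ = V_i^-V_i^- = 0$ by \eqref{grading}. Thus
$\dim V_i^{\pm} \le 1$ by (H1). In particular $V_i^+ = V_{\lambda_i}$ is a line $\R e_i$, with $e_i^2 = 0$.

For $2 \le j \le r$ we have $e_1e_j \ne 0$ by (H1). So $-\lambda_1 - \lambda_j$ is a weight, by \eqref{grading}.
These $r-1$ weights all have $a_1 = -1$, whence $r - 1 \le \dim V_1^- \le 1$. This is (1).

Put $\lambda_3 := -\lambda_1 - \lambda_2$. Then $V_1^- = V_{\lambda_3}$ is a line $\R e_3$, and
$e_1e_2e_3 \ne 0$ because $e_1e_2 \ne 0$. The functions $a_1$, $a_2$, $-a_1$ attain their maxima on $S$ only at
$\lambda_1$, $\lambda_2$, $\lambda_3$ respectively. This is (2).

An invariant nef class $D$ lies in $V_0$. Since $V_1^- = V_{\lambda_3}$, the form $-\lambda_1$ is not a weight, so
$e_1D = 0$. By (H1), $D \in \R e_1 \cap V_0 = 0$. This is (3).
\end{proof}

Theorem \ref{ThA} (1) is proved. Assume from now on that $r = 2$.
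Let $W \subseteq V$ be the span of all nef classes $L$ such that $h^*L = cL$ for some $h \in G$ and some $c \ne 1$.
Choose a basis $L_1, \dots, L_s$ of $W$ among these classes, and put $H := \sum L_j$.
By its definition $W$ is $G$-stable, and
\begin{equation}\label{kill}
\text{every $G$-invariant linear form on $W$ is zero.}
\end{equation}

\begin{claim}\label{c2}
\begin{itemize}
\item[(1)]
The nef class $H$ is big.
\item[(2)]
Let $\SD$ be a set of integral nef classes which is stable under $G$ and under addition.
If $\SD$ contains a non-zero class, then it contains a big class.
\end{itemize}
\end{claim}

\begin{proof}
(1) We show that $e_i \in W$ for $i = 1, 2, 3$. Let $\chi$ be the unique diagonal character of weight $\lambda_i$.
As $\lambda_i$ is a vertex, it exceeds all other weights on a non-empty open cone in $E$. Choose $h \in G$ with
$\ell(h)$ in this cone. Then $c := \chi(h)$ is a simple eigenvalue of $h^*$, larger in modulus than all the others.
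So $c$ is real, and $c > 1$ after replacing $h$ by $h^2$. For a general ample class $x$, the limit of
$c^{-k}(h^*)^k x$ is a non-zero nef eigenvector with eigenvalue $c$, and hence lies in $W$.
The diagonal characters of $G$ on $W \otimes \C$ are among the $\chi_j$, so $\chi$ must be one of them.
Therefore $\chi(g)$ is an eigenvalue of $g^*|W$, which means that $e_i \in W$.

Since $e_1e_2e_3 \ne 0$, some product $L_aL_bL_c$ is non-zero. Thus $H^3 \ge L_aL_bL_c > 0$.

(2) Suppose that $D^3 = 0$ for all $D \in \SD$. Take $D \in \SD$ and $h \in G$, and put $D' := h^*D$.
If $DD' = 0$, then $D$ and $D'$ are proportional by (H1). If $DD' \ne 0$, then $D^2$ and $D'^2$ are both
non-negative multiples of $DD'$ by (H2). Now an automorphism of a lattice which preserves the ray through a lattice
vector fixes that vector. So $D' = D$ in the first case, and $D'^2 = D^2$ in both cases.

Thus $D^2$ is a $G$-invariant linear form. By \eqref{kill} we have $HD^2 = 0$, and by (H3), $D^2 = 0$.
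This holds for every member of $\SD$, in particular for $D'$ and $D + D'$. Hence $DD' = 0$, and the first case
always occurs. So every $D \in \SD$ is $G$-invariant, and is zero by Claim \ref{c1} (3).
\end{proof}

\begin{setup}\label{quoted}
{\bf Two general theorems.} These are needed for part (2).

(A) {\it Base point freeness.} Let $X$ be a minimal variety of any dimension with $K_X \equiv 0$, and let $H$ be a nef
and big $\R$-divisor. Then $H \equiv \gamma^*H'$ for a birational morphism $\gamma : X \to X'$ onto a normal variety
and an ample $\R$-divisor $H'$ \cite[Theorem 3.9.1]{BCHM}. By the relative version \cite[Theorem 3.24]{KM}, a multiple
of $K_X$ is $\gamma$-free; being numerically trivial, it is a pullback from $X'$. So $\gamma$ is crepant, $X'$ has
canonical singularities, and $K_{X'} \equiv 0$.

(B) {\it Torus quotients} (\cite{SW}; in this form, \cite[Theorem 1.17]{GKP}). Let $X'$ be a threefold with at worst
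isolated canonical singularities and $K_{X'} \equiv 0$. Suppose that $c_2(Z) \cdot \pi^*D = 0$ for a resolution
$\pi : Z \to X'$ and an ample Cartier divisor $D$. Then $X'$ has a finite Galois cover by an abelian variety which is
\'etale in codimension two.
\end{setup}

\begin{setup}\label{pf2}
{\bf Proof of Theorem \ref{ThA} (2)}
\end{setup}

The class of $K_X$ is nef and $G$-invariant, so $K_X \equiv 0$ by Claim \ref{c1} (3).

{\it The contraction.}
Apply (A) to $H$. A curve is contracted by $\gamma$ exactly when it is orthogonal to every $L_j$, that is, to $W$.
This condition is $G$-invariant, and $\gamma$ is determined by the curves it contracts. So $\gamma$ is $G$-equivariant.
For the same reason, (A) applied to $H + L_j$ gives the same morphism. Hence each $L_j$ is a pullback, and we may
regard $W$ as a $G$-stable subspace of $\NS_{\R}(X')$ containing the ample class $H'$.

{\it The cover.}
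The sum of the curves in the singular locus of $X'$ is a $G$-invariant cycle. By \eqref{kill} its degree with respect
to $H'$ is zero, so the singularities of $X'$ are isolated. Let $\pi : Z \to X'$ be a $G$-equivariant resolution.
Again by \eqref{kill}, the form $x \mapsto c_2(Z) \cdot \pi^*x$ on $\NS_{\R}(X')$ vanishes at $H'$.
Its kernel is defined over $\Q$ and meets the open ample cone, so it contains an ample integral class.
Now (B) gives $\tau : A = \C^3/\Lambda \to X'$, with Galois group $F$ say. Dividing $A$ by the translations in $F$, we may
assume that $F$ contains no non-trivial translation.

{\it Equivariance} (a standard argument; cf.~\cite[Lemma 2.12]{NZ}).
By purity, $\tau$ is \'etale over $X'_{\reg}$. The preimage of $X'_{\reg}$ in $\C^3$ has discrete complement, so it is the
universal cover. The deck group $\Pi$ consists of affine maps, its subgroup of translations is $\Lambda$, and
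$\Pi/\Lambda = F$. An element of $\Pi$ lies in $\Lambda$ exactly when its centralizer has finite index, so $\Lambda$ is
characteristic in $\Pi$. Any $h \in G$ lifts to the universal cover, and the lift extends to $\C^3$ by Hartogs' theorem.
It normalizes $\Pi$, hence $\Lambda$, and so descends to $A$. Thus $\tau$ is $G$-equivariant.
By Minkowski's lemma, the kernel of $\widetilde G \to \GL(\Lambda/3\Lambda)$ meets $F$ trivially; this gives the
isomorphic lift mentioned in Remark \ref{rThA} (2).

{\it The irregularity.}
Suppose that $q(X) > 0$. Claim \ref{c2} (2) applies to the pullbacks of the ample integral classes on $\Alb(X)$.
One of them is big, so $q(X) = \dim \Alb(X) \ge 3$. Since $X$ and $X'$ have rational singularities,
$q(X) = q(X') = \dim H^1(A, \SO_A)^F$. So $F$ acts trivially on $H^1(A, \SO_A)$, and hence consists of translations.
Therefore $\deg \tau = 1$. This completes part (2). \qed

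\begin{setup}\label{pf3}
{\bf Proof of Theorem \ref{ThA} (3)}
\end{setup}

Let $U := \bigcap_j \Ker \chi_j$. It is normal in $G$. It has finite index in $N(G)$, because $(\chi_j)_j$ takes finitely
many values on $N(G)$ by \ref{weights}. For $u \in U$ and a non-zero integral nef class $x$, let $k \ge 0$ be the largest
integer with $(u^* - 1)^k x \ne 0$. By the binomial formula, the non-zero integral class
$$x_u := (u^* - 1)^k x = \lim_{m \to \infty} k! \, m^{-k} (u^*)^m x$$
is again nef.

First choose $x$ in the smallest possible member of the flag. Since $u^* - 1$ lowers the flag, $k = 0$ for all $u \in U$.
So Claim \ref{c2} (2) applies to the integral nef classes fixed by $U$, and $U$ fixes a nef and big class $B$.
Next let $x$ be any ample integral class. If $k > 0$, the invariance of $B$ gives $B^2x_u = 0$, against (H3).
Hence $U$ acts trivially on $V$.

It follows that the $N(G)$-orbit of $M$ is finite. Its sum $M'$ is an ample class fixed by $N(G)$.
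The stabilizer of $M'$ in $\Aut(X)$ has finitely many components, since the graphs of its elements all have the same
Hilbert polynomial in $X \times X$, polarized by $M'$ on each factor. If $\Aut_0(X)$ is trivial, this stabilizer is
finite, and so is $N(G)$. The proof of Theorem \ref{ThA} is complete. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

By \cite[Theorems 4.3 and 4.7]{DS}, in the form of \cite[Lemma 3.4]{Z16}, there are common nef eigenvectors
$L_1, \dots, L_{r+1}$ of $G$ with non-zero product, the first $r$ of which have linearly independent weights.
So $r = n-1$, and the only linear relation among the $n$ weights is that their sum is zero.
Let $W$ be the span of the $L_j$, and $H$ their sum, which is nef and big. For $0 < k < n$, no sum of $k$ of these weights,
with repetitions allowed, is zero. Hence
\begin{equation}\label{killn}
\text{every $G$-invariant $k$-linear form on $W$ is zero} \qquad (0 < k < n).
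\end{equation}

In particular $K_XH^{n-1} = 0$, so $K_X \equiv 0$ by the argument for (H3). As in \ref{pf2} we obtain a $G$-equivariant
crepant $\gamma : X \to X'$ with $H' \in W \subseteq \NS_{\R}(X')$. By \eqref{killn}, applied to the components of largest
dimension of the singular locus, $X'$ has isolated singularities. Kodaira's lemma gives a klt pair $(X, \Delta)$ with
$-(K_X + \Delta)$ $\gamma$-ample, so the components of the exceptional locus are uniruled \cite[Theorem 1]{Ka}.
They are permuted by $G$. Under either hypothesis, then, $\gamma$ is an isomorphism and $H$ is ample.

Now $c_1(X) \equiv 0$, and $c_2(X)H^{n-2} = 0$ by \eqref{killn}. By Yau's theorem \cite[IV, Corollary 4.15]{Ko}, $X = A/F$
for an abelian variety $A$ and a finite group $F$ acting freely. As in \ref{pf2}, we may assume that $F$ contains no
non-trivial translation, and then $G$ lifts to $\widetilde G \le \Aut(A)$.

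Suppose that $1 \ne f \in F$ has linear part $f_0$, and let $B_f$ be the identity component of $\Ker(f_0 - 1)$.
As $f$ has no fixed point and is not a translation, $0 < \dim B_f < n$. Add up the $B_{f'}$ over the finitely many
$\widetilde G$-conjugates $f'$ of $f$, and push the sum forward to $X$. The result is a non-zero effective cycle with
$G$-invariant numerical class. This contradicts \eqref{killn}, since $H$ is ample. So $X = A$. \qed

\end{document}
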